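\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\newcommand{\cL}{{\cal L}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cC}{{\cal C}}
\newcommand{\s}{\slashed}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf One-loop masses and KK-number violating couplings\\[.3em]
at all levels in Universal Extra Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In minimal universal extra dimensions, the finite parts of the one-loop couplings that violate Kaluza-Klein (KK) number are known only for a level-2 state and two zero modes. We derive all KK-number violating three-point amplitudes for three arbitrary levels, with electroweak breaking neglected. They satisfy the Ward identities and the constraints of supersymmetry. The same calculation corrects the published spectrum and level-2 couplings. The Yukawa contribution to KK fermion masses is positive, already in its logarithm, so KK top quarks are heavier than their light-flavour partners. The finite terms of the fermion and vector masses also change. The level-2 gluon couples to two gluons five times more weakly than previously found, and the level-2 quark has a much smaller coupling to a quark and a gluon.
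\end{abstract}

\section{Introduction}

In the minimal universal extra dimension model (MUED), all Standard Model (SM) fields propagate on an orbifold $S^1/\mathbb{Z}_2$ of radius $R$ \cite{acd}. Each KK level is degenerate at tree level and KK number is conserved. Loops therefore decide both the order of the states and their decays to lower levels.

Georgi, Grant and Hailu showed that loops generate divergent terms at the fixed points \cite{ggh}. Cheng, Matchev and Schmaltz (CMS) obtained the resulting spectrum and level-2 couplings to logarithmic accuracy in the cut-off $\Lambda$ \cite{cms}. Further logarithmic couplings appear in Refs.~\cite{bkp,dr}, and the boundary divergences were recently revisited in Ref.~\cite{cipp}. Freitas, Kong and Wiegand (FKW) added the finite terms, for the masses and for most couplings of a level-2 state to two zero modes \cite{fkw}. Theirs is the most complete calculation we know of. Corrections to a KK-number conserving vertex were computed in Ref.~\cite{fw}.

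This article goes beyond these results in two ways. First, we obtain every KK-number violating three-point amplitude at arbitrary levels, eqs.~\eqref{F1}--\eqref{FY}. This includes all transitions between excited levels, and level-2 channels not given by FKW, such as the decay of a vector into two Higgs-doublet states. Second, we correct the masses, eqs.~\eqref{mV}--\eqref{mS}, and several level-2 couplings. Where our results differ from the literature, we give independent checks.

The tools are known. We use the method of images \cite{ggh,cms}, written as a trace with the orbifold projector \cite{vg}, and the background field method \cite{ags}. We also split gauge loops into a supersymmetric part and a scalar part, as is standard in QCD \cite{bdk}. Together they make the calculation short enough to do analytically.

Section~\ref{sc:model} fixes the notation. Sections~\ref{sc:mass} and \ref{sc:int} treat the masses and the couplings. Section~\ref{sc:pheno} discusses the consequences, and section~\ref{sc:concl} concludes. The diagrams and parameter integrals are evaluated in the appendices.

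\section{The model}
\label{sc:model}

We work in Euclidean signature, where an on-shell momentum has $p^2=-m^2$. The action is
\begin{equation}
S=\int_0^{\pi R}\!\frac{dx_5}{\pi R}\int d^4x\,\Bigl[\tfrac14F^a_{MN}F^a_{MN}+\tfrac12(D_M\phi)^2+V(\phi)+\bar\Psi(\Gamma_MD_M+Y_i\phi_i)\Psi\Bigr],
\end{equation}
with $D_M=\partial_M-iA^a_Mt^a$, real scalars $\phi_i$ and a quartic potential $V$. The generators contain the 4D gauge couplings, $[t^a,t^b]=if^{abc}t^c$. On scalars they are called $\theta^a$. We neglect electroweak breaking and take the bulk and boundary Higgs mass parameters to be small compared with $1/R$. The tree-level masses are then $m_n=n/R$.

The orbifold reflection $Z$ sends $x_5\to-x_5$, together with
\begin{equation}
A_M\to Z_MA_M,\quad Z_M=(1,1,1,1,-1),\qquad \Psi\to\pm\Gamma_5\Psi,\qquad \phi_i\to\eta_i\phi_i .
\end{equation}
External scalars are even, as in MUED. We allow odd scalars inside loops because they are needed for a check.

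The results depend on the invariants
\begin{gather}
C=t^at^a,\qquad C_A\delta^{ab}=f^{acd}f^{bcd},\qquad T\delta^{ab}={\rm tr}(\eta\,\theta^a\theta^b),\qquad \lambda\delta_{ij}=\tfrac12\sum_k\eta_kV_{ijkk},\notag\\
\cY=\sum_i\eta_iY_iY_i,\qquad \cY_Vt^a=\sum_i\eta_iY_it^aY_i,\qquad \cY_SY_j=\sum_i\eta_iY_iY_jY_i .
\end{gather}
The Casimir $C$ is summed over all gauge factors, while $C_A$, $T$ and $\cY_V$ refer to the factor of the external vector. Table~\ref{tab} lists their values in MUED. With $d=4-2\epsilon$ we define
\begin{equation}
\cN_\psi=(d-3)C+\cY,\qquad \cN_V=(d-3)C_A+T,\qquad \cN_S=(d-2)C+\lambda .
\end{equation}

\begin{table}[h]
\centering
\begin{tabular}{|c|cc|cc|}
\hline
Vector & $C_A$ & $T$ & $\cY_V$ for $Q_3$ & $\cY_V$ for $t$\\
\hline
$G$ & $3g_3^2$ & $0$ & $h_t^2$ & $2h_t^2$\\
$W$ & $2g_2^2$ & $g_2^2$ & $0$ & --\\
$B$ & $0$ & $g_1^2$ & $4h_t^2$ & $h_t^2/2$\\
\hline
\end{tabular}
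\caption{Invariants in MUED, keeping only the top Yukawa coupling. In addition, $\cY=h_t^2$ for the doublet $Q_3$, $\cY=2h_t^2$ for the singlet $t$, $\cY_S=0$, and $\lambda=6\lambda_H$ for $V=\lambda_H(H^\dagger H)^2$.}
\label{tab}
\end{table}

As in Ref.~\cite{fkw}, the boundary couplings are taken to vanish in the $\overline{\rm MS}$ scheme at $\mu=\Lambda$. Poles in $\epsilon$ are dropped after multiplying out the factors $\cN$. We write
\begin{equation}
\kappa=\frac1{16\pi^2},\qquad \cL(\Delta)=\frac1\epsilon+\ln\frac{\Lambda^2}{\Delta},\qquad A_0(w)=w^2[\cL(w^2)+1],\qquad L_n=\ln\frac{\Lambda^2}{m_n^2}.
\end{equation}

\section{Mass corrections}
\label{sc:mass}

\subsection{Approach}

We expand around a background, with fluctuations $a_M$ and $\delta\phi$, and add the gauge-fixing term $\frac12(D_Ma_M^a-i\,\delta\phi^T\theta^a\phi)^2$. The bosonic fluctuation operator is $\cO=-D^2+\cU$, where
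\begin{equation}
\cU_{MN}=2iF_{MN}+M^2\delta_{MN},\qquad \cU^a_{iM}=2i(\theta^aD_M\phi)_i,\qquad \cU_{ij}=V_{ij}-(\theta^a\phi)_i(\theta^a\phi)_j ,
\end{equation}
and $M^2_{ab}=\phi^T\theta^a\theta^b\phi$. The ghost operator is $\cO_{\rm gh}=-D^2+M^2$.

A trace on the orbifold equals a trace on the circle with $(1+Z)/2$ inserted. The background is $Z$-invariant, so one projector per loop suffices and it may be placed on any line. The term with $1$ is half the circle result, and it conserves KK number. The term with $Z$ is
\begin{equation}
\Gamma_Z=\tfrac14{\rm Tr}[Z\ln\cO]-\tfrac12{\rm Tr}[Z\ln\cO_{\rm gh}]-\tfrac12\,\bar\Psi\,{\cal V}_A\,S_\Psi\,{\cal V}_B\,\Psi\;(Z\cO^{-1})_{AB}.
\label{GZ}
\end{equation}
Here $S_\Psi$ is the fermion propagator in the background, ${\cal V}_i=Y_i$ and ${\cal V}^a_M=-i\Gamma_Mt^a$. Since $Z$ reverses the fifth component of the loop momentum, momentum conservation fixes that component. Each diagram in \eqref{GZ} is thus one $d$-dimensional integral, with no KK sum. Vectors and ghosts together count as $\sum_MZ_M-2=d-3$ even adjoint scalars, up to the terms containing $F_{MN}$ or $D_M\phi$.

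Closed fermion loops have been omitted from \eqref{GZ}. There $Z$ inserts $\Gamma_5$, and the Dirac trace gives a 4D $\varepsilon$ tensor. For two legs, or for two scalars and a vector, there are too few independent vectors to contract it. For three vectors, the two orientations of the loop combine to the anomaly coefficient ${\rm tr}(\pm t^a\{t^b,t^c\})$, which vanishes for the SM fermions.

An external mode of level $n$ is $\nu_n\sum_\pm e^{\pm im_nx_5}$, with $\nu_n=1/\sqrt2$. A zero mode has one term and $\nu_0=1$. A plane wave with fifth momentum $a$ carries a scalar wave function $\xi$, or a polarization $e$ with $e_5=e\cdot k=0$, or a spinor with
\begin{equation}
(\s p+a\Gamma_5)\chi(a)=0,\qquad \chi(-a)=\pm\Gamma_5\chi(a).
\end{equation}

Consider a two-point function with one leg on shell. Write its fifth momentum as $u-v$, and that of the other leg as $u+v$. The internal masses are $|u|$ and $|v|$. With a Feynman parameter $x$, the denominator is a perfect square:
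\begin{equation}
xu^2+(1-x)v^2-x(1-x)(u-v)^2=w^2,\qquad w=xu+(1-x)v .
\end{equation}
Three elementary functions of $(u,v)$ occur:
\begin{gather}
\cB=\int_0^1\!dx\,\cL(w^2)=\frac{[w(\cL+2)]_v^u}{u-v},\qquad
\cE=\int_0^1\!dx\,w\,\cL(w^2)=\frac{A_0(u)-A_0(v)}{2(u-v)},\notag\\
\cP=\int_0^1\!dx\,A_0(w)-\frac{A_0(u)+A_0(v)}2=\frac{[w^3(\cL+\frac53)]_v^u}{3(u-v)}-\frac{A_0(u)+A_0(v)}2 .
\end{gather}

\paragraph{Fermions.} The internal fermion has 5D momentum $N$ with $N_5=u$. After the shift of the loop momentum, $\s N\chi\to[(1-x)\s p+u\Gamma_5]\chi=w\Gamma_5\chi$. For vector exchange we use
\begin{equation}
\sum_MZ_M\Gamma_M\s N\Gamma_M=-(d-3)\s N-4N_5\Gamma_5 .
\label{clif}
\end{equation}
The last term of \eqref{GZ} becomes $\frac{i\kappa}2\Pi_\psi\,\bar\chi'\Gamma_5\chi$, with
\begin{equation}
\Pi_\psi=4Cu\,\cB+\cN_\psi\,\cE .
\label{Ppsi}
\end{equation}

\paragraph{Scalars.} A tilde will denote a reflected momentum. The term of second order in $\cU_{iM}$ gives $-2\kappa C\,(\tilde P'\!\cdot P)\,\cB$, where $P,P'$ are the external momenta and $\tilde P'\!\cdot P=-2u(u-v)$. The terms of first order in $M^2$ and $\cU_{ij}$ are tadpoles. The sum is $\frac\kappa2\Pi_S\,\xi'^\dagger\xi$, with
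\begin{equation}
\Pi_S=8Cu(u-v)\,\cB-\cN_SA_0(v).
\label{PS}
\end{equation}

\paragraph{Vectors.} The operator $-D^2$ gives the bubble and tadpole of scalar QED, $\frac\kappa2\cN_V[\int dx\,A_0(w)-A_0(v)]\,e\cdot e'$. In the term of second order in $F$, the components $F_{\mu5}$ cancel because $Z_\mu+Z_5=0$. What remains is $2\kappa C_A(u-v)^2\cB\,e\cdot e'$. Both signs of the on-shell fifth momentum are always summed, so we may average over $u\leftrightarrow v$. The result is $\frac\kappa2\Pi_V\,e\cdot e'$, with
\begin{equation}
\Pi_V=4C_A(u-v)^2\cB+\cN_V\,\cP .
\label{PV}
\end{equation}

\paragraph{The circle term.} On the circle, the terms that are not of scalar type are proportional to the 5D equation of motion and vanish. The remaining bubbles depend on the fifth loop momentum $q$ only through $w=xm_n-q$. For $n\ne0$,
\begin{equation}
\sum_{q\in\mathbb{Z}/R}\int_0^1dx\;h(xm_n-q)=R\int_{-\infty}^{\infty}dw\,h(w).
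\end{equation}
In $d$ dimensions $h$ is a pure power, so this integral is zero. Only tadpoles survive. They renormalize the bulk Higgs mass and give the bulk terms of Ref.~\cite{cms},
\begin{equation}
\delta m^2_{B,W,G}=-\bigl(\tfrac{39}2g_1^2,\ \tfrac52g_2^2,\ \tfrac32g_3^2\bigr)\frac{\zeta(3)}{16\pi^4R^2}.
\end{equation}
No other constant arises from the KK sum.

\subsection{Results}

For the diagonal terms, $(u,v)$ is $(m_n,0)$ or $(0,-m_n)$, up to an overall sign. For fermions the second choice multiplies $\bar\chi\chi$, which vanishes for a null 5D momentum with $P_5\neq0$. Hence $\bar\delta m_\psi=\frac\kappa2\Pi_\psi(m_n,0)$, while for bosons $\bar\delta m^2=\frac\kappa2[\Pi(m_n,0)+\Pi(0,-m_n)]$. With $\cL=\cL(m_n^2)$, and $C=C_A$ for vectors, the boundary corrections are
\begin{equation}
\frac{\bar\delta m^2}{m_n^2}=\frac1{32\pi^2}\left[8C(\cL+2)+\begin{cases}+\cN_\psi(\cL+1)&\text{fermions}\\-\cN_S(\cL+1)&\text{scalars}\\-\cN_V(\frac13\cL-\frac19)&\text{vectors}\end{cases}\right].
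\label{mall}
\end{equation}
After subtraction,
\begin{align}
\bar\delta m^2_{V_n}&=\frac{m_n^2}{32\pi^2}\Bigl[C_A\Bigl(\frac{23}3L_n+\frac{151}9\Bigr)-T\Bigl(\frac13L_n-\frac19\Bigr)\Bigr],\label{mV}\\
\bar\delta m_{\psi_n}&=\frac{m_n}{64\pi^2}\bigl[C(9L_n+15)+\cY(L_n+1)\bigr],\label{mf}\\
\bar\delta m^2_{S_n}&=\frac{m_n^2}{32\pi^2}\bigl[C(6L_n+16)-\lambda(L_n+1)\bigr].\label{mS}
\end{align}
The gauge logarithms agree with the literature, and $6L_n+16$ agrees with FKW. In place of our constants $\frac{151}9$, $\frac19$ and $15$, FKW have $\frac{154}9$, $\frac49$ and $16$.

The main difference is the Yukawa term $+(L_n+1)$. CMS have $-3L_n$ and FKW have $-(L_n+2)$. The coefficients in eq.~(3.17) of Ref.~\cite{cipp}, which enter the mass as $b_1+2b_2$, also give $-3L_n$. A positive Yukawa shift is known in six dimensions \cite{six}.

Equation~\eqref{mf} can be checked with 4D results. A massless vector, scalar or pseudoscalar of unit coupling shifts the pole mass of a fermion by
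\begin{equation}
\frac{\delta m}{\kappa m}=3L+4,\qquad -\tfrac12(3L+7),\qquad \tfrac12(L+1),
\end{equation}
respectively, where $L=\ln(\Lambda^2/m^2)$. Relative to half the circle result, the orbifold has half an extra zero mode of each even boson. It lacks half a zero mode of $A_5$, which couples as a scalar. The gauge term is therefore $\frac12[3L+4+\frac12(3L+7)]=\frac14(9L+15)$. The Higgs connects a doublet and a singlet whose KK masses have opposite signs. Once these are made positive it couples as a pseudoscalar, and gives $+\frac14(L+1)$. Both agree with \eqref{mf}. Supersymmetry gives a second check of the sign in section~\ref{sc:checks}.

\section{KK-number violating interactions}
\label{sc:int}

\subsection{Approach}

The $S$-matrix is obtained by joining background-field vertices into trees, and it does not depend on the gauge fixing \cite{ags}. Tree vertices and the circle term conserve KK number. The amplitudes we want are therefore the cubic terms of $\Gamma_Z$, plus its quadratic terms attached to a leg of a tree vertex.

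Take an incoming leg $P=(p,a)$, an outgoing leg $P'=(p',b)$ and a third, incoming leg $K=(k,c)$. All three are null in 5D, and $p'=p+k$. The physical amplitude is
\begin{equation}
\frac\kappa2\,\nu_{n_1}\nu_{n_2}\nu_{n_3}\sum_{a=\pm m_{n_1}}\ \sum_{b=\pm m_{n_2}}\ \sum_{c=\pm m_{n_3}}{\cal A}(a,b,c),
\label{sum}
\end{equation}
where a zero mode is counted once. Gauge invariance allows four types in MUED:
\begin{align}
\psi\psi V:\quad{\cal A}&=-i\,\bar\chi'\,(F_1\,\s e+F_2\,\s k\s e\,\Gamma_5)\,t\,\chi,\\
SSV:\quad{\cal A}&=-2G\,(e\cdot p)\,\xi'^\dagger\theta\,\xi,\\
VVV:\quad{\cal A}&=-2if^{a_1a_2a_3}\Bigl[\sum_{\rm cyc}H_3\,(e_1\cdot e_2)\,\tau_3+H_0\,\tau_1\tau_2\tau_3\Bigr],\\
\psi\psi S:\quad{\cal A}&=F_Y\,\bar\chi'\,Y\chi,\qquad Y=Y_i\xi_i .
\end{align}
In the $VVV$ case all momenta are incoming, and $(\tau_1,\tau_2,\tau_3)=(e_1\cdot k_2,\,e_2\cdot k_3,\,e_3\cdot k_1)$. The factors $H_1$ and $H_2$ follow from $H_3$ by cyclic permutation of $(a,b,c)$. The tree vertices correspond to $F_1=G=H_3=F_Y=1$ and $F_2=H_0=0$.

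Only four masses run in the loops:
\begin{equation}
q=\frac{a-b+c}2,\qquad s=\frac{a-b-c}2,\qquad r=\frac{a+b-c}2,\qquad r'=\frac{a+b+c}2 .
\end{equation}
They must be multiples of $1/R$, which is KK parity. KK number is violated exactly when none of them is zero, so there are no infrared divergences. Subscripts $a,b,c$ on $\cB,\cE,\cP,\Pi$ denote the arguments
\begin{equation}
(u,v)=(r,-q),\quad(r',q),\quad(q,s).
\label{pairs}
\end{equation}
With $\Delta(u,v,w)=u^2+v^2+w^2-2uv-2vw-2wu$, the two triangle denominators are
\begin{equation}
\Delta_1=\Delta(xr,-yr',zq),\qquad \Delta_2=\Delta(xq,-ys,zr).
\end{equation}
Here $x+y+z=1$, and $\int$ means $\int dx\,dy$ over this simplex. We abbreviate
\begin{gather}
[f]_j=\int\frac f{\Delta_j},\qquad I_j=\int\cL(\Delta_j),\qquad \bar z=1-z,\notag\\
\alpha=-zq-xr-yr',\qquad\beta=zq-xr-yr',\qquad\rho=zr-xq+ys .
\end{gather}
Appendix~\ref{app:int} reduces all these integrals to logarithms and one scalar triangle per denominator.

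\subsection{Results}

\paragraph{Arbitrary levels.} The three gauge amplitudes share the function
\begin{equation}
U(C)=-8\bigl(C-\tfrac12C_A\bigr)rr'[z]_1+4C_A\,r\,[c-zr']_2+\frac{2C}q\,(r\cB_a-r'\cB_b)-\frac{C_Ac^2}{qs}\,\cB_c .
\label{U}
\end{equation}
Define also
\begin{gather}
\cN_1=(d-3)\bigl(C-\tfrac12C_A\bigr)+\cY_V,\qquad \cN_2=\cN_\psi-\cN_1,\notag\\
J_1=I_1-\tfrac12+[\alpha\beta+c(y\alpha-x\beta)]_1,\qquad J_2=I_2-(a+b)[z\rho]_2 .
\end{gather}
The diagrams are evaluated in appendix~\ref{app:diag}. They give
\begin{align}
F_1&=U(C)+\cN_1J_1+\cN_2J_2+\cN_\psi\frac{\cE_a-\cE_b}{2q}-\cN_V\frac{\cP_c}{4qs},\label{F1}\\
F_2&=\cN_1\,[x\beta+y\alpha]_1+\cN_2\,[z\rho]_2,\label{F2}\\
G&=U(C)-\cN_S\frac{c\,A_0(q)}{4qrr'}-\cN_V\frac{\cP_c}{4qs},\label{G}\\
H_3&=U(C_A)+\cN_V\Bigl\{\int z\,\cL(\Delta_2)+\frac{\cP_a}{4qr}-\frac{\cP_b}{4qr'}-\frac{\cP_c}{4qs}\Bigr\},\label{H3}\\
H_0&=2\cN_V\,[xyz]_2 .\label{H0}
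\end{align}
For the Yukawa amplitude, let $C_1$, $C_2$ and $C_S$ be the Casimirs of the incoming fermion, the outgoing fermion and the scalar. With $C_{12}=\frac12(C_1+C_2-C_S)$,
\begin{align}
F_Y={}&\bigl\{(d-1)C_{12}-\cY_S\bigr\}(2I_1-1)-8C_{12}\,rr'[z]_1+\frac{\Pi_{\psi_1,a}-\Pi_{\psi_2,b}}{2q}-\frac{\Pi_{S,c}}{4qs}\notag\\
&-2r\bigl[(C_S+C_1-C_2)(r-\bar zb-xc)+(C_S+C_2-C_1)(r-\bar za-yc)\bigr]_2 .\label{FY}
\end{align}
These form factors are meant inside the sum \eqref{sum}. Terms related by a change of the summed signs have been identified.

\paragraph{Emission of a zero-mode vector.} For $c=0$, appendix~\ref{app:int} shows that $F_1=G=H_3=0$. A fermion therefore radiates only through the dipole. For any two levels it is
\begin{equation}
F_2=\frac1{4r}\Bigl\{\cN_1\,\omega\Bigl(\frac qr\Bigr)+\cN_2\Bigl(2+\omega\Bigl(\frac rq\Bigr)\Bigr)\Bigr\},\qquad q=\frac{a-b}2,\quad r=\frac{a+b}2,
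\label{dip}
\end{equation}
where
\begin{equation}
\omega(t)=\frac{\ln t^2}{t^2-1}-\frac{\Phi(t)}t,\qquad\Phi(t)={\rm Re}\,[{\rm Li}_2(1+t)-{\rm Li}_2(1-t)].
\end{equation}
It is finite and independent of $\Lambda$.

\paragraph{Two zero modes.} Let the third state have even level $n$, and put $L=L_{n/2}$. The sum \eqref{sum} equals $\sqrt2\,\cC/(64\pi^2)$ times the tree structure, where $\cC$ is twice the form factor. The integrals \eqref{special} give $U=(C_A-C)(4L+8-\pi^2)$ for a heavy vector, and
\begin{align}
\cC_{V_n\psi_0\psi_0}={}&C\bigl(-9L-13+\tfrac74\pi^2\bigr)+C_A\bigl(\tfrac{23}3L+\tfrac{157}9-2\pi^2\bigr)-T\bigl(\tfrac13L+\tfrac29\bigr)\notag\\
&+\cY\bigl(-L+3-\tfrac14\pi^2\bigr)-2\cY_V,\label{Vff}\\
\cC_{V_nS_0S_0}={}&C(-6L-16+2\pi^2)+C_A\bigl(\tfrac{23}3L+\tfrac{148}9-2\pi^2\bigr)-T\bigl(\tfrac13L+\tfrac29\bigr)+\lambda(L+1),\label{Vss}\\
\cC_{V_nV_0V_0}={}&(C_A+T)\bigl(\tfrac73-\tfrac14\pi^2\bigr),\label{Vvv}\\
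\cC_{\psi_n\psi_0V_0}={}&(C+\cY)\bigl(1-\tfrac14\pi^2\bigr)+C_A+2(\cY-\cY_V),\label{ffV}\\
\cC_{S_n\psi_0\psi_0}={}&(C_1+C_2)\bigl(-2L-2+\tfrac14\pi^2\bigr)+C_S\bigl(4L+12-\tfrac54\pi^2\bigr)\notag\\
&-(\cY_1+\cY_2)L-\cY_S\bigl(2L+4-\tfrac12\pi^2\bigr)-\tfrac12\lambda(L+1),\label{Sff}\\
\cC_{\psi_n\psi_0S_0}={}&C_1\bigl(7L+12-\tfrac74\pi^2\bigr)+C_2\bigl(-2L-2+\tfrac14\pi^2\bigr)+C_S\bigl(-2L-4+\tfrac34\pi^2\bigr)\notag\\
&-\cY_2L-\cY_S\bigl(2L+4-\tfrac12\pi^2\bigr)+\tfrac12\lambda(L+1).\label{ffS}
\end{align}
In \eqref{ffS} the heavy fermion is fermion 1. The amplitude $S_nS_0V_0$ vanishes. For \eqref{Vvv}, where leg 3 is heavy, and for \eqref{ffV}, the tree structure is replaced by
\begin{equation}
-2if^{a_1a_2a_3}\,\tau_3\Bigl[e_1\cdot e_2-\frac{(e_1\cdot k_2)(e_2\cdot k_1)}{k_1\cdot k_2}\Bigr]
\qquad\text{and}\qquad-\frac i{m_n}\,\bar\chi'\,\s k\s e\,\Gamma_5\,t\,\chi .
\label{struct}
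\end{equation}
For transverse polarizations in the rest frame of the heavy state, these reduce to the tree structures. The comparison with FKW at $n=2$ is as follows.

\begin{itemize}
\item The $C$, $C_A$ and $T$ terms of \eqref{Vff} agree exactly, as does the QCD part of \eqref{Sff}. The Yukawa terms of \eqref{Vff} are exactly the negative of theirs.
\item Equation~\eqref{Vss} and the other parts of \eqref{Sff} are not given by FKW.
\item For $G_2gg$, their vertex contributes to the physical amplitude through $C+E$, in their notation. In our normalization this is $C_A(\frac5{12}\pi^2-\frac{43}9)\approx-0.67\,C_A$. Equation~\eqref{Vvv} gives $-0.13\,C_A$.
\item For $q_2qg$, their two form factors combine on shell to $C\pm D$, taking their $m_{KK}$ to be $1/R$. The QCD part is $9.5\,g_3^2$ or $4.0\,g_3^2$, depending on the momentum convention. Equation~\eqref{ffV} gives $\frac13(13-\pi^2)g_3^2\approx1.04\,g_3^2$.
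\item In \eqref{ffS} the electroweak gauge logarithms agree, but the constants do not. The QCD logarithm is $\frac{20}3g_3^2L$, where they have $\frac83g_3^2L$.
\end{itemize}

\subsection{Checks}
\label{sc:checks}

\paragraph{Ward identities.} The conditions $F_1=G=H_3=0$ at $c=0$ are required by the unbroken gauge symmetry. For all $a$ and $b$, they follow from cancellations between triangles and self-energies that were computed separately. Likewise $H_0$ and $H_3$ combine into the gauge-invariant structure \eqref{struct}.

\paragraph{Ultraviolet poles.} Let $\gamma_\psi=9C+\cY$, $\gamma_S=6C-\lambda$ and $\gamma_V=\frac{23}3C_A-\frac13T$ be the coefficients of $L_n$ in the masses. The poles of the triangles do not depend on the levels. Up to constants, the poles of the legs are $-\gamma_\psi u/(4v)$ for fermions and $-\gamma_{S,V}(u-v)^2/(8uv)$ for bosons, after averaging over signs in the scalar case. This is the level dependence produced by boundary kinetic terms.

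In particular, the logarithms in \eqref{ffS} and \eqref{Sff} must differ by $\gamma_{\psi_1}-\gamma_S$, because both contain the same boundary Yukawa coupling. They do. For QCD the relation reads $\frac{20}3+\frac{16}3=12$, which the value $\frac83$ violates.

\paragraph{Supersymmetry.} Consider maximally supersymmetric 5D Yang-Mills theory. It has five adjoint scalars, whose Yukawa matrices are $SO(5)$ Dirac matrices times gauge generators. If two scalars are even and three are odd, half of the supersymmetry survives on the orbifold. Since $\sum_i\eta_i=-1$, the invariants are
\begin{equation}
C=C_A,\qquad T=\cY=-C_A,\qquad\cY_V=-\tfrac12C_A,\qquad\cY_S=\tfrac32C_A,\qquad\lambda=-2C_A .
\end{equation}
In dimensional reduction one sets $d=4$ in the state-counting factors. All the $\cN$ then vanish, and so does $(d-1)C_{12}-\cY_S$. The three masses \eqref{mall} become equal, and at all levels
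\begin{equation}
F_1=G=H_3=F_Y=U(C_A),\qquad F_2=H_0=0 .
\end{equation}
The four amplitudes come from different diagrams, so this is a strong test. The vanishing of the dipole is also expected \cite{fr}.

The published Yukawa terms fail this test. In this theory the bosons have $\gamma=8C_A$. The fermions have $(9-1)C_A$ by \eqref{mf}, but $10\,C_A$ with the FKW term and $12\,C_A$ with the CMS term.

\section{Phenomenological implications}
\label{sc:pheno}

\subsection{Mass hierarchy}

For the gauge bosons of MUED, eq.~\eqref{mV} gives
\begin{equation}
\frac{\bar\delta m^2_{G_n,W_n,B_n}}{m_n^2}=\frac1{32\pi^2}\Bigl\{g_3^2\bigl(23L_n+\tfrac{151}3\bigr),\quad g_2^2\bigl(15L_n+\tfrac{101}3\bigr),\quad g_1^2\bigl(-\tfrac13L_n+\tfrac19\bigr)\Bigr\}.
\end{equation}
The new constants move the masses by a few per mille at most. The Yukawa term changes the order of the states:
\begin{equation}
m_{t_n}-m_{u_n}=2\,(m_{Q_{3n}}-m_{Q_n})=m_n\frac{h_t^2}{32\pi^2}(L_n+1)>0
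\end{equation}
for all levels below the cut-off. Take $\Lambda R=20$, $h_t=0.85$ and $R^{-1}=1.5$~TeV. Then $m_{t_1}-m_{u_1}=+24$~GeV, compared with $-27$~GeV from FKW and $-62$~GeV from CMS. Mixing through the top mass raises both KK top states further. The lightest coloured KK state is therefore a down-type singlet, not a top partner.

\subsection{Decays and single production}

The sign of the Yukawa term also affects $G_2\to t\bar t$. With the same inputs, $g_3^2=1.1$ and $g_1$ neglected, eq.~\eqref{Vff} gives $\Gamma(G_2\to t_R\bar t_R)/\Gamma(G_2\to u_R\bar u_R)=0.72$. The opposite sign gives $1.33$.

The rates for $gg\to G_2$ and $G_2\to gg$ are about 25 times smaller than those implied by the vertex of Ref.~\cite{fkw}. From the QCD terms, the rates for $qg\to q_2$ and $q_2\to qg$ are smaller by a factor of about 15 or more. These channels were introduced by FKW, and gluon fusion was studied earlier in warped models \cite{amss}.

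For any $n>l$ with $n-l$ even, the dipole \eqref{dip} gives the radiative width
\begin{equation}
\Gamma(\psi_n\to\psi_lV_0)=\frac{\kappa^2\,C_V}{32\pi}\,\frac{(m_n^2-m_l^2)^3}{m_n^3}\sum_{b=\pm m_l}F_2(m_n,b,0)^2 .
\end{equation}
Here $C_V$ is the Casimir of $\psi$ for the emitted gauge factor, and $l=0$ is counted once.

Finally, eq.~\eqref{Vss} describes the decays of $W_2$ and $B_2$ into longitudinal gauge bosons and the Higgs boson. It is logarithmically enhanced, unlike the transverse amplitude \eqref{Vvv}, so it should be included in the diboson branching fractions.

\section{Conclusions}
\label{sc:concl}

We have derived the one-loop KK-number violating three-point amplitudes of MUED for arbitrary levels, including their finite parts. The gauge amplitudes consist of one common function and of scalar-type loops. The same self-energies correct the KK spectrum and reverse the sign of the top Yukawa contribution.

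Electroweak breaking was neglected, so the $vR$-suppressed couplings of level-2 Higgs bosons to two vectors, treated in Ref.~\cite{fkw}, are not covered. The numbers in section~\ref{sc:pheno} are direct evaluations of our formulae. Collider limits and the relic density remain to be updated.

\appendix

\section{Evaluation of the diagrams}
\label{app:diag}

With the measure $d^d\ell/(2\pi)^d$ we need
\begin{equation}
\int_\ell\frac1{\ell^2+w^2}=-\kappa A_0(w),\qquad\int_\ell\frac1{(\ell^2+\Delta)^2}=\kappa\cL,\qquad\int_\ell\frac{2\{1,\ \ell_\mu\ell_\nu\}}{(\ell^2+\Delta)^3}=\kappa\Bigl\{\frac1\Delta,\ \frac{\delta_{\mu\nu}}2\cL\Bigr\}.
\end{equation}
The fermion propagator is $-i\s N/N^2$. A background vector or scalar inserts $i\s e\,t$ or $-Y$ into it. In a boson line, a background vector inserts $2(e\cdot Q+\cF)t$, where $\cF_{MN}=K_Me_N-K_Ne_M$ acts only on vectors. A background scalar converts a vector into a scalar with the factor $2K_M(\theta^a\xi)_i$. Gauge invariance of the Yukawa term means $Y_i\theta^a_{ij}=[t^a,Y_j]$. The sign $\simeq$ denotes equality between on-shell spinors, with terms odd in $\ell$ dropped.

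The incoming leg emits a boson of momentum $Q$ and continues with $N=P-Q$. The boson is reflected before it reaches the outgoing leg. There are two triangles.
\begin{enumerate}
\item The third leg attaches to $N$, giving $N'=N+K=P'-\tilde Q$. The lines $N,N',Q$ have fifth components $r,r',q$ and Feynman parameters $x,y,z$. The denominator is $\Delta_1$, and $Q_\mu\to(\ell+xp+yp')_\mu$.
\item The third leg attaches to the boson. We give it momentum $\tilde K$, which is allowed because both signs of $c$ are summed. The lines $Q,\,Q+\tilde K,\,N$ have fifth components $q,s,r$ and parameters $x,y,z$. The denominator is $\Delta_2$, and $N_\mu\to(\ell+xp+yp')_\mu$.
\end{enumerate}
We often use $a+b=r+r'$ and $(a+b)^2-c^2=4rr'$.

\paragraph{Legs.} The propagator between a self-energy and a tree vertex has denominator $4uv$, with $(u,v)$ from \eqref{pairs}. A boson leg thus multiplies the tree structure by $-\Pi/(4uv)$. For fermions, $(\s P'-\s K)\Gamma_5\chi=2r\chi$ and $\bar\chi'\Gamma_5(\s P+\s K)=2r'\bar\chi'$, so the factor is $-\Pi_\psi/(2v)$.

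\subsection{$\psi\psi V$}

Let $O_1=\s e$ and $O_2=\s k\s e\Gamma_5$, and let $\gamma_{\mu\nu\rho}$ be the antisymmetrized product. The Dirac equation gives
\begin{equation}
2(e\cdot p)\Gamma_5\simeq(a+b)O_1-O_2,\qquad 2\gamma_{\mu\nu\rho}k_\mu e_\nu p_\rho\simeq c^2O_1-(a+b)O_2 .
\label{gordon}
\end{equation}
The numerators below are normalized so that they contribute to $F_1O_1+F_2O_2$.

In triangle 1, scalar exchange has numerator $-\cY_VX$, where
\begin{align}
X=\s N'\s e\s N&\simeq(\s\ell-x\s K+\alpha\Gamma_5)\,\s e\,(\s\ell+y\s K+\beta\Gamma_5)\notag\\
&\simeq\s\ell\s e\s\ell-\{\alpha\beta+c(y\alpha-x\beta)\}O_1-(x\beta+y\alpha)O_2 .
\end{align}
The first term integrates to $-(I_1-\frac12)O_1$. Hence $-X$ gives $J_1O_1+[x\beta+y\alpha]_1O_2$. Vector exchange has the factor $C-\frac12C_A$ and the numerator
\begin{equation}
\sum_MZ_M\Gamma_MX\Gamma_M=-(d-3)X-4(r+r')(e\cdot N)\Gamma_5+4\gamma_{\mu\nu\rho}k_\mu e_\nu N_\rho .
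\end{equation}
With $N_\mu\to(zp-yk)_\mu$ and \eqref{gordon}, the last two terms add up to $-8zrr'O_1$.

In triangle 2, scalar exchange has the factor $\cY-\cY_V$ and the numerator
\begin{equation}
X_2=-2(e\cdot Q)\s N\simeq2(e\cdot\ell)\s\ell-z\rho\,\{(a+b)O_1-O_2\}.
\end{equation}
It gives $J_2O_1+[z\rho]_2O_2$. Vector exchange has the factor $\frac12C_A$. By \eqref{clif} its numerator is
\begin{equation}
(d-3)X_2-8r(e\cdot Q)\Gamma_5+2(\s K\s N\s e-\s e\s N\s{\tilde K}),
\end{equation}
where the last term comes from $\cF$. By \eqref{gordon},
\begin{align}
-8r(e\cdot Q)\Gamma_5&\simeq-4rz\{(a+b)O_1-O_2\},\notag\\
2(\s K\s N\s e-\s e\s N\s{\tilde K})&\simeq4cr(2-z)O_1-4rzO_2 .
\end{align}
Their sum is $8r(c-zr')O_1$. The legs add $(\Pi_{\psi,a}-\Pi_{\psi,b})/(2q)-\Pi_{V,c}/(4qs)$ to $F_1$. This proves \eqref{F1} and \eqref{F2}.

\subsection{$SSV$}

A bubble with both scalars at one vertex depends only on $k$, and it vanishes because $e\cdot k=0$. The other diagrams come from the term of second order in $\cU_{iM}$, which is
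\begin{equation}
-2\,(D_M\phi')^\dagger\theta^a\,(-D^2)^{-1}\,\theta^bD_N\phi\;(Z\cO^{-1})^{ab}_{MN}.
\end{equation}
Use $\tilde P'\cdot P=-2rr'$ and $P'\cdot K-P\cdot\tilde K=2cr$. The external vector can attach in three places, and the contributions to $G$ are
\begin{align*}
\text{scalar line:}&\quad-8\bigl(C-\tfrac12C_A\bigr)rr'[z]_1,\\
\text{vector line:}&\quad4C_A\,r\,[c-zr']_2,\\
\text{covariant derivatives:}&\quad-2C(\cB_a+\cB_b).
\end{align*}
The legs add $\Pi_{S,a}/(4qr)-\Pi_{S,b}/(4qr')-\Pi_{V,c}/(4qs)$. With $a-q=r$ and $b+q=r'$, the sum is \eqref{G}.

\subsection{$VVV$}

Since $Z^3=Z$, we may put one reflection on each line. The line opposite vertex $j$ has mass $\mu_j$ and parameter $x_j$, with $(\mu_1,\mu_2,\mu_3)=(-s,q,r)$ and $(x_1,x_2,x_3)=(y,x,z)$. The denominator is $\Delta_2$. The two orientations of a vector loop add up to $2if^{a_1a_2a_3}C_A$ times the integral with numerator
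\begin{equation}
{\rm tr}\bigl[Z(e_3\cdot\ell+\cF_3)\,Z(e_2\cdot\ell+\cF_2)\,Z(e_1\cdot\ell+\cF_1)\bigr].
\end{equation}
The shift of the loop momentum replaces $e_j\cdot\ell$ by $e_j\cdot\ell-x_j\tau_j$.

The term without $\cF$, together with ghosts and scalars, gives $\cN_V\int z\,\cL(\Delta_2)$ in $H_3$ and gives \eqref{H0}. Terms with one $\cF$ are traceless. Those with two and with three are, respectively,
\begin{equation}
2\sum_{\rm cyc}x_3\tau_3\{(k_1\cdot k_2)(e_1\cdot e_2)+\tau_1\tau_2\},\qquad-2\tau_1\tau_2\tau_3-2\sum_{\rm cyc}(\mu_1+\mu_2)\mu_3\,(e_1\cdot e_2)\,\tau_3 .
\end{equation}
The products $\tau_1\tau_2\tau_3$ cancel. The rest contributes $C_A[4rc-2z(a^2+b^2-c^2)]_2$ to $H_3$. The bubbles with the commutator term of $F_{MN}$ add $-2C_A(\cB_a+\cB_b)$, and the legs add $-\sum\Pi_V/(4uv)$.

Two identities bring this to the form \eqref{H3}. First, $a^2+b^2-c^2=2(rr'+qs)$, and $(b,c)\to(-b,-c)$ turns $qs[z]_2$ into $rr'[z]_1$. Second, $-2\cB-(u-v)^2\cB/(uv)$ is the average of $-2u\cB/v$ under $u\leftrightarrow v$. This exchange is a sign flip of the corresponding leg.

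\subsection{$\psi\psi S$}

In triangle 1, scalar exchange has numerator $-\cY_SX$, where now
\begin{equation}
X=\s N'\s N\simeq Q^2-2q(zq-xr+yr')=Q^2-\partial_z\Delta_1 .
\end{equation}
The term $Q^2$ gives the edge integral $\int_{z=0}\cL$. By \eqref{ibp} with $f=1$, $X$ therefore integrates to $2I_1-1$. Vector exchange has the factor $C_{12}$ and the numerator
\begin{equation}
\sum_MZ_M\Gamma_MX\Gamma_M=(d-1)X-4\gamma_{\mu\nu}k_\mu N_\nu\simeq(d-1)X-8zrr' .
\end{equation}
In triangle 2, the vector can end on the incoming or on the outgoing fermion. The two numerators are $2[t^a,Y]t^a\,\s N\s{\tilde K}$ and $2t^a[t^a,Y]\,\s K\s N$, with
\begin{align}
2[t^a,Y]t^a&=-(C_S+C_1-C_2)Y,&\s N\s{\tilde K}&\simeq2r(r-\bar zb-xc),\notag\\
2t^a[t^a,Y]&=(C_S+C_2-C_1)Y,&\s K\s N&\simeq-2r(r-\bar za-yc).
\end{align}
Adding the three legs gives \eqref{FY}.

\section{Parameter integrals}
\label{app:int}

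\paragraph{Reduction.} Let $\Delta=\Delta(\mu_1x_1,\mu_2x_2,\mu_3x_3)$. In a physical decay the $\mu_i$ do not all have the same sign. Then $\Delta>0$ except at one point of an edge, and all integrals converge. Otherwise they are defined by $\Delta\to\Delta-i0$.

Let $f$ be a homogeneous polynomial of degree $j$. Integration by parts along $\partial_i-\sum_kx_k\partial_k$, which is tangent to the simplex, gives
\begin{equation}
\int\frac{f\,\partial_i\Delta}\Delta=2\int f+\int_{x_i=0}f\cL+\int\{\partial_if-(j+2)f\}\,\cL .
\label{ibp}
\end{equation}
The edge integrals are elementary, because $\Delta$ is a square there. With $\mu_0=\mu_1+\mu_2+\mu_3$, one also has
\begin{equation}
x_1=-\frac1{4\mu_1}\Bigl(\frac{\partial_2\Delta}{\mu_2}+\frac{\partial_3\Delta}{\mu_3}\Bigr)\ \ \text{(and cyclic)},\qquad 1=-\sum_i\frac{(\mu_0-\mu_i)\,\partial_i\Delta}{4\mu_1\mu_2\mu_3}.
\label{alg}
\end{equation}
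The first relation and \eqref{ibp} express $\int f/\Delta$ through logarithmic integrals of lower degree. The second expresses $\int f\cL$ through $\int f/\Delta$ and lower terms, provided $\mu_0\neq0$. This holds, since $\mu_0=s$ for $\Delta_1$ and $\mu_0=r'$ for $\Delta_2$. By induction only the scalar triangle $\int1/\Delta$ remains.

\paragraph{One zero-mode vector.} For $c=0$ we have $r'=r$ and $s=q$, and $\Delta_1$ is linear in $x-y$ at fixed $z$. With $w_\pm=zq\pm\bar zr$, for any functions $g$ and $\varphi$,
\begin{equation}
\int g(z)\,\varphi'(\Delta_1)=\int_0^1dz\,\frac{g(z)}{4qrz}\,\{\varphi(w_+^2)-\varphi(w_-^2)\}.
\label{oned}
\end{equation}
The same holds for $\Delta_2$ with $q\leftrightarrow r$. In particular
\begin{equation}
[z]_1=[z]_2=\frac{\cB_a-\cB_b}{4qr},\qquad\int z\,\cL(\Delta_2)=\frac{\cP_b-\cP_a}{4qr},\qquad[1]_1=\frac{\Phi(q/r)}{2qr}.
\end{equation}
Since $\cP_c=0$, the first two relations give $U=G=H_3=0$.

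Next define $h(q,r)=[w_+w_-]_1$. The numerators satisfy
\begin{equation}
\alpha\beta=-w_+w_-,\qquad2r(x\beta+y\alpha)=w_+w_--\Delta_1,\qquad2rz\rho=z^2r^2-\bar z^2q^2+\Delta_2 .
\label{nums}
\end{equation}
Writing $\cL_\pm=\cL(w_\pm^2)$, eq.~\eqref{oned} gives
\begin{equation}
J_1=I_1-\tfrac12-h(q,r)=\frac1{2r}\int_0^1dz\,(w_+\cL_+-w_-\cL_-)=\frac{A_0(q)-A_0(r)}{2(q^2-r^2)}=\frac{\cE_b-\cE_a}{2q}.
\label{J1}
\end{equation}
By \eqref{nums}, $J_2$ is the same expression with $q\leftrightarrow r$, so $J_2=J_1$. Thus $F_1=0$.

Equations~\eqref{ibp} and \eqref{alg} give $2I_1-1=\cL(q^2)+2-2r^2[1]_1$. Inserting this in \eqref{J1} yields $h(q,r)=\frac12+\frac12\omega(q/r)$. By \eqref{nums},
\begin{equation}
[x\beta+y\alpha]_1=\frac{h(q,r)-\frac12}{2r},\qquad[z\rho]_2=\frac{h(r,q)+\frac12}{2r},
\end{equation}
which is \eqref{dip}.

\paragraph{Two zero modes.} All internal masses equal $m=m_n/2$. Up to a permutation of the parameters, $\Delta=m^2(1-4xy)$. In units $m=1$, with $\cL=\cL(m^2)$,
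\begin{gather}
[1]=\frac{\pi^2}8,\qquad[x]=[y]=\frac12,\qquad[z]=\frac{\pi^2}8-1,\qquad[xyz]=\frac{3\pi^2-28}{96},\notag\\
I=\frac\cL2+\frac32-\frac{\pi^2}8,\qquad\int x\,\cL(\Delta)=\frac\cL6+\frac19,\qquad\int z\,\cL(\Delta)=\frac\cL6+\frac{23}{18}-\frac{\pi^2}8 .
\label{special}
\end{gather}
On the heavy leg $(\cB,\cE,\cP)=(\cL+2,\,0,\,-\frac23\cL-\frac49)$. On a massless leg $u=v=\pm1$ and $(\cB,\cE,\cP)=(\cL,\,u\cL,\,0)$. Substitution in \eqref{F1}--\eqref{FY} gives \eqref{Vff}--\eqref{ffS}.

\end{document}
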